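\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title[Permutations with prescribed moments]{Permutations with prescribed moments and polynomials with prescribed range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of the prime $p$ and let $k\le p^{1-\varepsilon}$. We prove that if no value occurs more than $q-C(\varepsilon)k$ times among $a_1,\dots,a_q\in\F_q$, then the field has an ordering $b_1,\dots,b_q$ for which the sums $\sum_i a_ib_i^j$, $1\le j\le k$, take any prescribed values. Hence the conjecture of G\'acs, H\'eger, Nagy and P\'alv\"olgyi on polynomials with prescribed range, which is false as stated, holds up to a constant factor, and does so far beyond its original range $k<\sqrt p$. As a special case, $O_\varepsilon(k)$ distinct field elements suffice to realize any $k$ initial power sums.
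\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $q$ is a power of a prime $p$. G\'acs, H\'eger, Nagy and P\'alv\"olgyi determined which multisets in $\F_q$ have a vanishing permutational sum.

\begin{theorem}[\cite{GHNP}]\label{one}
Let $M=\{a_1,\dots,a_q\}$ be a multiset in $\F_q$. Some ordering $b_1,\dots,b_q$ of $\F_q$ satisfies $\sum_i a_ib_i=0$, unless $M=\{a,\dots,a,a+b,a-b\}$ with $b\neq0$.
\end{theorem}

Nagy \cite{Nagy} proved the analogue for cyclic groups, and Grynkiewicz, Philipp and Ponomarenko \cite{GPP} treated arbitrary prescribed values of such a sum. These results concern one equation. The question behind Theorem \ref{one} concerns many. The \emph{range} of a polynomial $f\in\F_q[X]$ is the multiset of its $q$ values, and one asks for the least degree of a polynomial with range $M$. The reduced polynomial with $f(b_i)=a_i$ is $\sum_i a_i(1-(X-b_i)^{q-1})$. Thus, for $0\le k\le q-2$,
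\begin{equation}\label{degree}
\deg f\le q-2-k\quad\Longleftrightarrow\quad \sum_{i=1}^q a_ib_i^j=0\quad(0\le j\le k).
\end{equation}
The degree of a nonconstant polynomial is at least the largest multiplicity in its range. It was conjectured that this is the only obstruction.

\begin{conj}[{\cite[Conjecture 5.1]{GHNP}}]\label{conj}
Let $M$ be a multiset of $q$ elements of $\F_q$ with sum zero, and let $k<\sqrt p$. If every multiplicity in $M$ is less than $q-k$, then $M$ is the range of a polynomial of degree less than $q-k$.
\end{conj}

Muratovi\'c-Ribi\'c and Wang \cite{MW} disproved this for $k\ge3$. Their counting argument shows that the degree may have to exceed the largest multiplicity by one, and leaves the order of magnitude open. Our main result determines it.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $C=C(\varepsilon)$ with the following property. Let $1\le k\le p^{1-\varepsilon}$, and let $\{a_1,\dots,a_q\}$ be a multiset in $\F_q$ in which every multiplicity is at most $q-Ck$. Then for all $y_1,\dots,y_k\in\F_q$ there is an ordering $b_1,\dots,b_q$ of $\F_q$ such that
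\[
\sum_{i=1}^q a_ib_i^j=y_j\qquad(1\le j\le k).
\]
\end{theorem}

Together with \eqref{degree}, this gives the next statement. For its second part, take $k=\lfloor s/C\rfloor$.

\begin{cor}\label{range}
If the multiset in Theorem \ref{main} has sum zero, then it is the range of a polynomial of degree at most $q-2-k$. In particular, let $M$ be a zero-sum multiset of $p$ elements of $\F_p$ with largest multiplicity $p-s$, where $1\le s\le p^{1-\varepsilon}$. Then the least degree $\delta(M)$ of a polynomial with range $M$ satisfies
\[
s/C\le p-\delta(M)\le s .
\]
\end{cor}

Taking $\varepsilon=1/2$, we see that Conjecture \ref{conj} becomes true in every finite field when the bound on the multiplicities is replaced by $q-Ck$, with an absolute constant $C$.

For multisets of zeros and ones, Theorem \ref{main} addresses the \emph{moment subset sum problem}, a finite field form of the Hilbert--Kamke problem with distinct variables.

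\begin{cor}\label{moments}
Let $1\le k\le p^{1-\varepsilon}$ and $Ck\le s\le q-Ck$. Then every system
\[
x_1^j+\dots+x_s^j=y_j\qquad(1\le j\le k)
\]
has a solution in distinct elements of $\F_q$. Equivalently, by Newton's identities, a monic polynomial of degree $s$ with $s$ distinct roots in $\F_q$ can have arbitrary coefficients of $X^{s-1},\dots,X^{s-k}$.
\end{cor}

This problem has been studied because it governs distances to Reed--Solomon codes; see Li and Wan \cite{LW1,LW2}. Lai, Marino, Robinson and Wan \cite{LMRW} proved solvability for $3k+2\le s<q^{5/12}$ when $2(k+1)<q^{1/6}$, and for $6k\log q\le s\le q/2$ when $k+1\le0.013\sqrt q$. Further results appear in \cite{GoPP,WZ}, and the known ranges are compared in \cite{LWZ}. All of these require $k<\sqrt q$, the point at which Weil's bound becomes trivial. We know of no earlier bound linear in $k$ beyond that point. For the multiset $M=\F_q$ much smaller degrees are accessible; see Konyagin and Pappalardi \cite{KP}.

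The hypotheses of Theorem \ref{main} have the right form. The lower bound on the degree shows that $Ck$ cannot be replaced by $o(k)$. Corollary \ref{moments} requires $\binom ps\ge p^k$ when $q=p$. This forces $C(\varepsilon)\ge1/\varepsilon$ for $0<\varepsilon<1$, so no single constant works for all $\varepsilon$. Finally, $k$ must be bounded in terms of the characteristic: if all $a_i$ lie in $\F_p$, then the $p$th sum is the $p$th power of the first. We do not determine the best value of $C(\varepsilon)$, or the threshold when $k=p^{1-o(1)}$.

The main part of the proof replaces exponential sums by entropy and the double transitivity of the affine group. These two tools have been combined before to show that symmetric codes achieve capacity \cite{KKMPSU,RP}. One step, Lemma \ref{tail}, adapts the derivation of reverse hypercontractivity from entropy inequalities due to Mossel, Oleszkiewicz and Sen \cite{MOS}.

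Section 2 fixes the notation and divides the proof into three steps. The first two concern independent random points and occupy Sections 3 and 4. Section 5 passes from independent points to permutations.

\section{Preliminaries}

\noindent We may assume that $\varepsilon\le1/10$. We may also assume that $q$ is sufficiently large in terms of $\varepsilon$, because Theorem \ref{main} is vacuous when $q<C$. These assumptions and $k\le p^{1-\varepsilon}$ remain in force. Constants may depend on $\varepsilon$, and logarithms are natural. Put
\[
v(x)=(x,x^2,\dots,x^k),\qquad L=k\log q .
\]

\begin{defn}
A \emph{block} is a finite set $J$ of \emph{labels}. Each label $i$ has a fixed \emph{weight} $a_i\in\F_q^*$ and a random \emph{position} $x_i$. The positions are independent and uniform in $\F_q$. We write $Y_J=\sum_{i\in J}a_iv(x_i)$, and call $J$ \emph{equidistributed} if
\[
\sum_{y\in\F_q^k}\bigl|\P(Y_J=y)-q^{-k}\bigr|\le q^{-2}.
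\]
\end{defn}

A block containing an equidistributed block is equidistributed. The following is the version of Theorem \ref{main} for independent points.

\begin{theorem}\label{iid}
There is a constant $C_1$ such that every block with at least $C_1k$ labels is equidistributed.
\end{theorem}

We use three standard facts, in which $H$ denotes Shannon entropy. See \cite{Tao} for the first and \cite{BLM} for the other two.

\begin{itemize}
\item[(A)] For independent random elements $X,Y,Z$ of a finite Abelian group, the gain $\Delta(X\mid Y)=H(X+Y)-H(Y)$ satisfies
\[
0\le\Delta(X\mid Y+Z)\le\Delta(X\mid Y).
\]
Consequently, if $S$ is the sum of independent elements $X_i$, then $\sum_i(H(S)-H(S-X_i))\le H(S)$.
\item[(B)] For a distribution $\pi$ on a finite set $\Omega$, let $D(\pi)=\log|\Omega|-H(\pi)$. The function $D$ is convex. On a product set, $D(\pi)$ is at least the sum of the values of $D$ at the marginals of $\pi$.
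\item[(C)] (Efron--Stein.) A function $f$ of independent variables satisfies
\[
\Var f\le\sum_i\E\Var_if\le\sum_i\E(f-f_i)^2.
\]
Here $\Var_i$ is the variance in the $i$th variable alone, and $f_i$ is any function of the other variables.
\end{itemize}

Let $r_J$ be the value of $-\log\P(Y_J=y)$ at $y=Y_J$, so that $\E r_J=H(Y_J)\le L$. For $i\in J$, let $\pi_{i,J}$ be the conditional distribution of $x_i$ given $Y_J$, viewed as a random probability vector on $\F_q$. Put
\[
\rho(i,J)=q\,\pi_{i,J}(x_i).
\]

\begin{lemma}\label{basic}
Let $i\in I\subseteq J$.
\begin{itemize}
\item[(i)] For every affine permutation $\gamma$ of $\F_q$, the random vectors $\pi_{i,J}\circ\gamma$ and $\pi_{i,J}$ have the same distribution. The pair $(\rho(i,I),\rho(i,J))$ is independent of $x_i$.
\item[(ii)] We have $\log\rho(i,J)=r_J-r_{J\setminus\{i\}}\le\log q$. This variable is less than $-t$ with probability at most $e^{-t}$.
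\item[(iii)] For all $x,y$ and $\Lambda>0$,
\[
\P\bigl(x_i=x,\ Y_J=y,\ \rho(i,I)\le\Lambda\bigr)\le\frac{\Lambda}{q}\,\P(Y_J=y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Applying $\gamma$ to all positions preserves their joint distribution. By the binomial theorem it transforms $Y_J$ by a fixed bijection of $\F_q^k$. It therefore replaces $\pi_{i,J}$ by $\pi_{i,J}\circ\gamma^{-1}$ and leaves $\rho(i,J)$ unchanged. The same holds for $I$, and (i) follows. The identity in (ii) is Bayes' formula, and the points with $\pi_{i,J}(x)<e^{-t}/q$ have total mass at most $e^{-t}$. Part (iii) is immediate for $J=I$. The general case follows by adding the independent vector $Y_{J\setminus I}$.
\end{proof}

\begin{lemma}\label{weil}
If $k\le q^{(1-\varepsilon)/2}$ and $|J|\ge6k/\varepsilon$, then $|q^k\P(Y_J=y)-1|\le q^{-2}$ for every $y$.
\end{lemma}

\begin{proof}
Since $k<p$, Weil's bound shows that every nontrivial additive character of $\F_q^k$ has mean of modulus at most $k/\sqrt q\le q^{-\varepsilon/2}$ on $a_iv(x_i)$. Fourier inversion bounds the error by $q^{k-\varepsilon|J|/2}\le q^{-2}$.
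\end{proof}

This proves Theorem \ref{iid} for small $k$, and in particular whenever $q\ne p$. In the first two steps, and in Sections 3 and 4, we therefore assume that
\[
q=p,\qquad p^{1/3}\le k\le p^{1-\varepsilon},
\]
and we put $\alpha=\varepsilon/20$ and $\mu=\lfloor p^{2\alpha}\rfloor$.

\subsection{First step}
We treat blocks whose weights are often repeated. The sum $Y_J$ has entropy at most $L$, so it cannot say much about a typical position. Symmetry improves this to almost exact independence.

\begin{prop}\label{large}
There are constants $K_1\in\mathbb N$ and $C_2$ with the following property. Let $\cC$ be a finite set of \emph{classes}, each with a nonzero weight; the weights need not be different. Let $m\ge p^\alpha$ be an integer with $C_2k\le m|\cC|\le p^{1-10\alpha}$. Then a block with $K_1m$ labels of each class is equidistributed.
\end{prop}

\subsection{Second step}
When no weight is often repeated, averaging over the weights gives cancellation in almost all of the relevant exponential sums.

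\begin{prop}\label{small}
If $|J|\ge200k/\varepsilon$ and no weight occurs more than $\mu$ times in $J$, then $J$ is equidistributed.
\end{prop}

The two propositions imply Theorem \ref{iid} with $C_1=\max(400/\varepsilon,4K_1C_2)$. Indeed, remove from $J$ groups of $\mu$ labels of equal weight for as long as possible. If at least half of the labels remain, apply Proposition \ref{small} to them. Otherwise there are at least $|J|/(2\mu)$ groups. Put $m=\lfloor\mu/K_1\rfloor$, and apply Proposition \ref{large} with $\lceil C_2k/m\rceil$ of the groups as classes.

\subsection{Third step}
When $k$ is much larger than $\sqrt q$, independent positions are very unlikely to be distinct, so we cannot condition on that event. We instead confine the positions to disjoint random sets, and show that a constant factor more labels makes up for the loss of entropy.

\section{The case of large multiplicities}

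\noindent Fix $m\ge p^\alpha$. A \emph{round} of a set $\cC$ of classes is a block with $m$ labels of each class. Different rounds are always disjoint. In the four lemmas below we assume that $w=m|\cC|$ satisfies
\begin{equation}\label{rich}
100k/\alpha\le w\le p^{1-10\alpha}.
\end{equation}
For a round $B$, the vector $\pi_{i,B}$ depends only on the class $c$ of $i$, and we denote it by $\pi_c$.

\begin{lemma}\label{good}
At least three quarters of the classes $c\in\cC$ satisfy
\[
\P\bigl(D(\pi_c)>\alpha\log p\bigr)\le 100\alpha^{-2}p^{-\alpha}.
\]
\end{lemma}

We call these classes \emph{good}.

\begin{proof}
Identify a set $A\subseteq\cC$ with the set of its labels in $B$. By (C) and Lemma \ref{basic}(ii),
\[
\Var r_A\le w(\log^2p+2)\le2w\log^2p .
\]
Let $\E_A$ denote the average over all $A\subseteq\cC$, and put
\[
Z_c=\E_A\bigl(r_{A\cup\{c\}}-r_{A\setminus\{c\}}\bigr).
\]
For fixed positions, the numbers $(Z_c-\E Z_c)/2$ are the Fourier coefficients of degree one of the function $A\mapsto r_A-\E r_A$ on the discrete cube. Bessel's inequality gives
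\[
\sum_c\Var Z_c\le4\E_A\Var r_A\le8w\log^2p .
\]
By (A), each $\E Z_c$ is nonnegative, and
\[
\sum_c\E Z_c=2\E_A\sum_{c\in A}\bigl(H(Y_A)-H(Y_{A\setminus\{c\}})\bigr)\le2L .
\]
Hence at least three quarters of the classes satisfy both
\begin{equation}\label{Z}
\E Z_c\le16L/|\cC|\le0.16\,\alpha m\log p,\qquad\Var Z_c\le64m\log^2p .
\end{equation}

Let $\mathbf x$ be the vector of the $m$ positions of class $c$. Let $\nu$ and $\nu_A$ be its conditional distributions given $Y_B$ and given $Y_{A\cup\{c\}}$, respectively. By independence, $\nu_A$ is also its conditional distribution given both sums. Thus $\nu=\E(\nu_A\mid Y_B)$, and Bayes' formula gives
\[
D(\nu_A)=\E\bigl(r_{A\cup\{c\}}-r_{A\setminus\{c\}}\mid Y_{A\cup\{c\}},Y_B\bigr).
\]
Using (B) and averaging over $A$, we obtain
\[
mD(\pi_c)\le D(\nu)\le\E(Z_c\mid Y_B).
\]
The last variable also satisfies the bounds \eqref{Z}, so Chebyshev's inequality completes the proof.
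\end{proof}

The next lemma says that fixing one position can rarely make an event about the sum much less likely.

\begin{lemma}\label{insert}
Let $J$ contain a round of $\cC$, and let $i\in J$ belong to a good class. Let $f:\F_p^k\to[0,1]$ satisfy $\beta=\E f(Y_J)\ge p^{-\alpha/2}$. Then
\[
\E(f(Y_J)\mid x_i=x)\ge\beta/8
\]
for all but at most $p^{3\alpha}$ elements $x$.
\end{lemma}

\begin{proof}
Labels of equal weight are interchangeable, so we may assume that $i$ lies in the round $B$. Let $c$ be its class. Suppose that the set $S$ of exceptional elements has $|S|>p^{3\alpha}$.

First consider a fixed distribution $\pi$ with $D(\pi)\le\alpha\log p$. Obtain $\pi'$ from it by replacing the entries larger than $p^{2\alpha-1}$ with zero. The negative terms of $D(\pi)=\sum_x\pi(x)\log(p\pi(x))$ sum to at least $-1$. The deleted mass is therefore at most $(\alpha\log p+1)/(2\alpha\log p)\le2/3$.

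Let $\gamma$ be a uniformly random affine permutation. Then $\pi'(\gamma S)$ has mean at least $|S|/(3p)$. By double transitivity, the events $x\in\gamma S$ have nonpositive pairwise covariances, so
\[
\Var\pi'(\gamma S)\le\frac{|S|}p\sum_x\pi'(x)^2\le|S|p^{2\alpha-2}.
\]
It follows that $\pi(\gamma S)<|S|/(4p)$ with probability at most $144p^{2\alpha}/|S|$.

By Lemmas \ref{basic}(i) and \ref{good}, we conclude that $\pi_c(S)\ge|S|/(4p)$ except with probability $O(p^{-\alpha})$. Since $Y_{J\setminus B}$ is independent of the positions in $B$,
\[
\frac{\beta|S|}{8p}\ge\E\bigl(f(Y_J)1_S(x_i)\bigr)=\E\bigl(f(Y_J)\pi_c(S)\bigr)\ge\frac{|S|}{4p}\bigl(\beta-O(p^{-\alpha})\bigr).
\]
This contradicts $\beta\ge p^{-\alpha/2}$.
\end{proof}

Markov's inequality alone would give a small constant for the probability in the next lemma. The power saving is what leads to a bound linear in $k$.

\begin{lemma}\label{tail}
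Let $J$ consist of three rounds of $\cC$, and put $\eta=e^{-8}\alpha/10$. For at least a third of the classes, every label $i\in J$ of the class satisfies
\[
\P\bigl(\rho(i,J)>p^{2\alpha}\bigr)\le p^{-\eta}.
\]
\end{lemma}

We call these classes \emph{hidden by $\cC$}.

\begin{proof}
Let $W$ be the set of labels of good classes in the first two rounds. Write $|W|=2n$, so that $3w/4\le n\le w$. List $W$ in a uniformly random order $i_0,i_1,\dots$, independently of the positions, and put $I=\{i_0,\dots,i_n\}$. By (A) and Lemma \ref{basic}(ii),
\[
\E\log\rho(i_0,I)\le L/n\le(\alpha\log p)/75 .
\]
The conditional expectation given $i_0=i$ is nonnegative, so it is at most twice this bound for at least half of the labels $i\in W$. These labels represent at least $3/8$ of all classes. It suffices to prove the inequality for such a label $i$.

Condition on $i_0=i$, and consider the events
\[
\mathcal E=\{\rho(i,I)\le p^\alpha\},\qquad\mathcal B=\{\rho(i,J)>p^{2\alpha}\}.
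\]
The negative part of $\log\rho(i,I)$ has mean at most $1$, so Markov's inequality gives $\P(\mathcal E)\ge9/10$. For each value of $Y_J$, at most $p^{1-2\alpha}$ values of $x_i$ are compatible with $\mathcal B$. By Lemma \ref{basic}(iii),
\begin{equation}\label{both}
\P(\mathcal B\cap\mathcal E)\le p^{-\alpha}.
\end{equation}
By Lemma \ref{basic}(i), we may also condition on $x_i=0$ without changing these probabilities. Then $\mathcal B$ is determined by $Y_J$. Suppose that $\beta=\P(\mathcal B)>p^{-\eta}$.

Reveal the pairs $(i_t,x_{i_t})$ for $t=1,\dots,n$ in turn. Let $\E_t$ denote conditional expectation after $t$ steps, and put $u_t=\E_t1_{\mathcal B}$. While $u_t>0$, put $g_t=u_{t+1}/u_t$. Conditioned on $\mathcal B$, the unrevealed positions are uniform on a set of density $u_t$. Given $i_{t+1}$, the variable $g_t$ is the density of the corresponding marginal, evaluated at $x_{i_{t+1}}$. For $t<n$ there are at least $n$ equally likely choices of $i_{t+1}$. Hence (B) gives
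\[
\E_tg_t=1,\qquad\E_t(g_t\log g_t)\le\frac1n\log\frac1{u_t}.
\]
For all $g\ge0$,
\[
-\log\max(g,1/8)+g-1\le8(g\log g-g+1).
\]
Indeed, for $g\ge1/8$ the right side minus the left side is convex and has a double zero at $1$. For $g<1/8$ the inequality follows by monotonicity. Therefore
\begin{equation}\label{drift}
\E_t\bigl(-\log\max(g_t,1/8)\bigr)\le\frac8n\log\frac1{u_t}.
\end{equation}

Let $\tau$ be the first time $t$ at which $u_t<p^{-\alpha/2}$, or $g_{t-1}<1/8$, or $t=n$. For $t\le\tau$ put
\[
T_t=\log(1/\beta)-\sum_{j<t}\log\max(g_j,1/8).
\]
Then $T_t\ge0$, and $T_t=\log(1/u_t)$ unless $t=\tau$ and $g_{\tau-1}<1/8$. Applying \eqref{drift} to the stopped process, we get
\[
\E T_\tau\le(1+8/n)^n\log(1/\beta)\le(\alpha\log p)/10 .
\]
Thus $T_\tau>(\alpha\log p)/2$ with probability at most $1/5$.

The unrevealed labels always include the third round, so Lemma \ref{insert} applies to them at every time $t<\tau$. The probability that $g_{\tau-1}<1/8$ is therefore at most $np^{3\alpha-1}=o(1)$. Outside these two events we have $u_\tau\ge p^{-\alpha/2}$, and hence $\tau=n$. So with probability at least $1/2$, both $\mathcal E$ and $u_n\ge p^{-\alpha/2}$ hold. Since $\mathcal E$ is determined after $n$ steps, $\P(\mathcal B\cap\mathcal E)\ge p^{-\alpha/2}/2$. This contradicts \eqref{both}.
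\end{proof}

Put $h=\lceil1/\eta\rceil$.

\begin{lemma}\label{corr}
Let $J$ consist of $3h$ rounds of $\cC$, and let $i\notin J$ be a label of a class hidden by $\cC$. Then, for every real function $f$ on $\F_p^k$,
\[
\Var\E\bigl(f(Y_{J\cup\{i\}})\mid x_i\bigr)\le p^{3\alpha-1}\Var f(Y_{J\cup\{i\}}).
\]
\end{lemma}

\begin{proof}
Write $Y=Y_{J\cup\{i\}}$ and $\pi=\pi_{i,J\cup\{i\}}$. Divide $J$ into $h$ triples of rounds. In each triple, replace one label of the class of $i$ by $i$ itself, and call the resulting blocks $I_1,\dots,I_h$. Given $x_i$, the events $\rho(i,I_j)>p^{2\alpha}$ are independent, and each has probability at most $p^{-\eta}$. Their intersection $\mathcal A$ thus has probability at most $1/p$. By Lemma \ref{basic}(iii),
\[
\pi(x)\le hp^{2\alpha-1}+\P(\mathcal A\mid Y)\qquad(x\in\F_p).
\]
Consequently $\E\sum_x\pi(x)^2\le hp^{2\alpha-1}+1/p\le p^{3\alpha-1}$.

Let $\mathcal K$ be the operator $\E(\,\cdot\mid x_i)$ from the $L^2$ space of functions of $Y$ to that of functions of $x_i$. The matrix of $\mathcal K\mathcal K^*$ has entries $p\,\E(\pi(x)\pi(x'))$, so its trace is at most $p^{3\alpha}$. By Lemma \ref{basic}(i), its diagonal entries are all equal, and so are its other entries. It therefore acts as a scalar $\lambda$ on the functions of mean zero, and it fixes the constants. Thus $1+(p-1)\lambda\le p^{3\alpha}$, which gives $\lambda\le p^{3\alpha-1}$. Finally, $\lambda$ is the squared norm of $\mathcal K$ on functions of mean zero.
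\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Put $N=\lceil2/\alpha\rceil$, $K_1=3hN$ and $C_2=100\cdot3^N/\alpha$. Let $\cC_0=\cC$, and let $\cC_{t+1}\subseteq\cC_t$ consist of the classes hidden by $\cC_t$. Since $|\cC_{t+1}|\ge|\cC_t|/3$, each of $\cC_0,\dots,\cC_N$ satisfies \eqref{rich}.

Inside the given block choose disjoint blocks $J_0,\dots,J_{N-1}$, where $J_t$ consists of $3h$ rounds of $\cC_t$. We show that their union $J$ is equidistributed. Take an auxiliary label $i$ of a class in $\cC_N$, let $a$ be its weight, and put
\[
I_t=\{i\}\cup J_t\cup\dots\cup J_{N-1},\qquad I_N=\{i\}.
\]
Given $f_0:\F_p^k\to[-1,1]$, define $f_{t+1}(y)=\E f_t(y+Y_{J_t})$.

Every label $j\in I_{t+1}$ has its class hidden by $\cC_t$. After fixing the other positions in $I_{t+1}$, we can apply Lemma \ref{corr} to $J_t$, the label $j$ and a translate of $f_t$. Averaging over the fixed positions gives
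\[
\E\Var_jf_{t+1}(Y_{I_{t+1}})\le p^{3\alpha-1}\Var f_t(Y_{I_t}).
\]
Since $|I_{t+1}|=O(p^{1-10\alpha})$, it follows from (C) that
\[
\Var f_{t+1}(Y_{I_{t+1}})\le p^{-6\alpha}\Var f_t(Y_{I_t}).
\]
Hence $\Var f_N(av(x_i))\le p^{-12}$. As $v(0)=0$, every $x\in\F_p$ satisfies
\[
\bigl|\E f_0(Y_J+av(x))-\E f_0(Y_J)\bigr|\le2\sqrt p\cdot p^{-6}\le p^{-5}.
\]
Thus translation by $av(x)$ moves the distribution of $Y_J$ by at most $p^{-5}$ in the $\ell^1$ norm. The vectors $av(1),\dots,av(k)$ form a basis of $\F_p^k$, so every vector is a sum of fewer than $p^2$ of them, with repetition. Every translation therefore moves the distribution by at most $p^{-3}$. Averaging over all translations proves the proposition.
\end{proof}

\section{The case of small multiplicities}

\noindent We use the following bound. There is an absolute constant $C_0$ such that an irreducible polynomial $Q\in\F_p[X,Y]$ of degree $d<p$ has at most
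\begin{equation}\label{voloch}
C_0\bigl(p+d^{4/3}p^{2/3}\bigr)
\end{equation}
zeros in $\F_p^2$. For absolutely irreducible $Q$, this follows from Weil's theorem when $d\le p^{1/4}$, and is due to Voloch \cite{Vol} when $d>p^{1/4}$; see also \cite{OSV}. Otherwise the zeros lie on two conjugate components, and B\'ezout's theorem bounds their number by $d^2$. As in \cite{Vol}, we apply the bound to the factors of $g(X)-g(Y)$.

Let $\mathcal G$ be the set of nonzero polynomials $g\in\F_p[X]$ with $\deg g\le k$ and $g(0)=0$. Let $N(g)$ be the number of solutions of $g(x)=g(y)$ in $\F_p^2$, so that $N(g)\le pk$. Call $g$ \emph{exceptional} if $N(g)>pk/\mu^2$.

\begin{lemma}\label{count}
At most $\exp(\mu^7)$ members of $\mathcal G$ are exceptional.
\end{lemma}

\begin{proof}
Let $g$ be exceptional. The leading form of any factor of $g(X)-g(Y)$ divides $X^{\deg g}-Y^{\deg g}$. So a factor of degree $d$ has degree $d$ in each variable, and has at most $dp$ zeros. By \eqref{voloch}, an irreducible factor of degree $d\ge\mu^3$ has at most
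\[
C_0dp\bigl(\mu^{-3}+p^{-\varepsilon/3}\bigr)\le dp/(2\mu^2)
\]
zeros. Hence the distinct irreducible factors of degree less than $\mu^3$, which we call small, have total degree at least $k/(2\mu^2)$.

For a set $\mathcal Q$ of small factors, consider the ring
\[
A_{\mathcal Q}=\{f\in\F_p[X]:\ Q\mid f(X)-f(Y)\text{ for all }Q\in\mathcal Q\}.
\]
It contains $g$. By the polynomial form of L\"uroth's theorem \cite[Chapter 1]{Sch}, a subfield of $\F_p(X)$ containing a nonconstant polynomial is generated by a polynomial. So the field of fractions of $A_{\mathcal Q}$ is $\F_p(P)$ for some polynomial $P$. Both coordinates of the generic point $(x,y)$ of any $Q\in\mathcal Q$ are transcendental over $\F_p$. Writing $P$ as a quotient of elements of $A_{\mathcal Q}$, we find that $P(x)=P(y)$. Thus $P\in A_{\mathcal Q}$. Since $\F_p(P)\cap\F_p[X]=\F_p[P]$, we have $A_{\mathcal Q}=\F_p[P]$, and $\deg P\le k$.

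Add the small factors to $\mathcal Q$ one at a time. Whenever the ring changes, the degree of its generator at least doubles. The final ring is therefore determined by at most $\log_2k$ polynomials in two variables of degree less than $\mu^3$. This leaves $\exp(O(\mu^6\log^2p))$ possibilities for it. Its generator $P$ has degree at least $k/(2\mu^2)$, because all small factors divide $P(X)-P(Y)$. So each such ring contains at most $p^{2\mu^2+1}$ members of $\mathcal G$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Write $\theta(g)=p^{-1}\sum_x\exp(2\pi\sqrt{-1}\,g(x)/p)$. By the Cauchy--Schwarz inequality and Plancherel's formula, it suffices to prove that
\begin{equation}\label{fourier}
\sum_{g\in\mathcal G}\ \prod_{i\in J}|\theta(a_ig)|^2\le p^{-4}.
\end{equation}
Orthogonality gives
\begin{equation}\label{orth}
\sum_{a\in\F_p}|\theta(ag)|^2=N(g)/p\le k .
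\end{equation}
If $g$ is not exceptional, then $\sum_{i\in J}|\theta(a_ig)|^2\le k/\mu\le|J|/\mu$. By the inequality of arithmetic and geometric means, its term in \eqref{fourier} is at most $\mu^{-|J|}\le p^{-10k}$. These terms sum to at most $p^{-9k}$.

Now let $g$ be exceptional. The function
\[
d(a)=\bigl(1-|\theta(ag)|^2\bigr)^{1/2}=\Bigl(\frac2{p^2}\sum_{x,y}\sin^2\frac{\pi a(g(x)-g(y))}{p}\Bigr)^{1/2}
\]
satisfies $d(a+a')\le d(a)+d(a')$. Let $S=\{a:d(a)\le1/(8\mu)\}$, and note that $0\in S$. On the $4\mu$-fold sumset of $S$ we have $d\le1/2$. By \eqref{orth}, this sumset has at most $4k/3<p$ elements. The Cauchy--Davenport theorem now gives $\mu(|S|-1)\le k/3$. So at most half of the labels have their weight in $S$, and
\[
\prod_{i\in J}|\theta(a_ig)|^2\le\exp\Bigl(-\frac{|J|}{128\mu^2}\Bigr)\le\exp(-k/\mu^2).
\]
Since $k\ge p^{1/3}\ge2\mu^9$, Lemma \ref{count} shows that the exceptional terms sum to at most $\exp(-\mu^7)$. This proves \eqref{fourier}.
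\end{proof}

The proof of Theorem \ref{iid} is now complete.

\section{From independent points to permutations}

\noindent We return to arbitrary $q$. Fix an integer $R$ with $2\le R\le q$, and put
\[
\kappa=\frac{\log R}{\log q},\qquad\sigma=10^{-7}\kappa^2 .
\]
Let $\varphi$ be any map from $\F_q$ to a finite Abelian group $G$. For a set $U\subseteq\F_q$, let $\xi(\varphi,U)$ be the value of $\varphi$ at a uniform point of $U$. For $z\in\F_q$, let $\zeta(\varphi,z)$ be equal to $\varphi(z)$ with probability $1-\sigma$, and to the value of $\varphi$ at a uniform point of $\F_q$ with probability $\sigma$. Below, entropies are computed with $\varphi$, $U$ and $z$ fixed, and are averaged afterwards.

\begin{lemma}\label{onestep}
Let $B$ be a random element of $G$. If $z$ is uniform in $\F_q$ and $U$ is a uniformly random $R$-subset of $\F_q$, then
\[
\E_z\Delta\bigl(\zeta(\varphi,z)\mid B\bigr)\le\tfrac1{10}\,\E_U\Delta\bigl(\xi(\varphi,U)\mid B\bigr).
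\]
\end{lemma}

\begin{proof}
Let $P_x$ be the distribution of $B+\varphi(x)$, let $\bar P$ be the average of the $P_x$, and put $r_y(x)=P_x(y)/\bar P(y)$ when $\bar P(y)>0$. If $x$ has distribution $\nu$, then
\[
\Delta(\varphi(x)\mid B)=\sum_y\bar P(y)\Ent_\nu(r_y),
\]
where $\Ent_\nu(r)=\E_\nu(r\log r)-(\E_\nu r)\log\E_\nu r$. So it suffices to prove the corresponding inequality for one function $r:\F_q\to[0,q]$ of mean $1$. Put $\psi(t)=t\log t-t+1$, and note that $(\sqrt t-1)^2\le\psi(t)\le(t-1)^2$. With means taken over the uniform distribution, write
\[
E=\E(r\log r)=\E\psi(r),\qquad V=\E(\sqrt r-1)^2\le E,\qquad W=\E_U\Ent_U(r).
\]

For the distribution $\nu$ defining $\zeta(\varphi,z)$, the quantity $\Ent_\nu(r)$ is the sum of $\sigma E$ and the value of $\Ent$ at a variable equal to $r(z)$ with probability $1-\sigma$ and to $1$ with probability $\sigma$. For $\sigma\le1/4$, the two-point logarithmic Sobolev inequality \cite[Appendix]{DS} bounds the latter by $2\sigma\log(1/\sigma)(\sqrt{r(z)}-1)^2$. The average over $z$ is therefore at most
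\begin{equation}\label{lazy}
\sigma E+2\sigma\log(1/\sigma)V\le3\sqrt\sigma\,E .
\end{equation}

To bound $W$ from below, let $\bar r$ be the mean of $r$ on $U$. Then $\Ent_U(r)$ is the mean of $\bar r\psi(r/\bar r)$ on $U$, interpreted as zero if $\bar r=0$. It is thus at least the variance of $\sqrt r$ on $U$. Hence
\[
W\ge(1-1/R)\Var\sqrt r\ge\tfrac12\bigl(1-\E\sqrt r\bigr)=V/4 .
\]
Next, condition on $x\in U$, where $r(x)\ge4$. The other values of $r$ on $U$ have expected sum at most $R$. So with probability at least $1/2$ we have $\bar r\le r(x)/R+2$, and then
\[
r(x)/\bar r\ge\min(R,r(x))/3\ge r(x)^\kappa/3 .
\]
Since $\bar r\psi(r/\bar r)\ge\max\bigl(0,\ r\log(r/\bar r)-r\bigr)$, this gives
\[
W\ge\tfrac12\E\bigl(r(\kappa\log r-3)1_{r\ge4}\bigr).
\]
For $t\ge4$ we have $t\le4(\sqrt t-1)^2$ and $\psi(t)\le t\log t$. For $t<4$ we have $\psi(t)\le9(\sqrt t-1)^2$. It follows that
\[
\kappa E\le2W+12V+9V\le86W .
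\]
By the choice of $\sigma$, the bound \eqref{lazy} is at most $W/10$.
\end{proof}

\begin{lemma}\label{lists}
Let $\varphi_1,\dots,\varphi_t:\F_q\to G$, where $8tR^2\le q$. Let $U_1,\dots,U_t$ be uniformly random pairwise disjoint $R$-subsets of $\F_q$. Let $I$ contain each index independently with probability $\sigma$. Then, with independent summands and uniform points $x_i\in\F_q$,
\[
\E_{U_1,\dots,U_t}H\Bigl(\sum_{i=1}^t\xi(\varphi_i,U_i)\Bigr)\ge\E_IH\Bigl(\sum_{i\in I}\varphi_i(x_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Put the maps in a uniformly random order, which changes neither side. Choose independent uniform points $z_1,\dots,z_t$. In this proof $\E$ averages over the order, the sets and the points $z_i$. Given these, take independent elements $\xi_i=\xi(\varphi_i,U_i)$ and $\zeta_i=\zeta(\varphi_i,z_i)$. Condition $\sum_i\zeta_i$ on the set of indices at which a uniform point was used. This cannot increase entropy, so $\E H(\sum_i\zeta_i)$ is at least the right side of the claim.

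We replace the $\zeta_i$ by the $\xi_i$ one at a time. Put
\[
B_i=\sum_{j<i}\xi_j+\sum_{j>i}\zeta_j,\qquad h_i=\E\Delta(\xi_i\mid B_i),\qquad\ell_i=\E\Delta(\zeta_i\mid B_i).
\]
Then $\E H(\sum_i\xi_i)-\E H(\sum_i\zeta_i)=\sum_i(h_i-\ell_i)$, and we must show that this is nonnegative.

Fix $i$. Let $U^*$ be a uniformly random $R$-set independent of everything else, and put $\xi^*=\xi(\varphi_i,U^*)$ and $u_i=\E\Delta(\xi^*\mid B_i)$. Lemma \ref{onestep} gives $\ell_i\le u_i/10$. Clearly $u_1=h_1$.

For $i\ge2$, put $B'=B_i-\xi_{i-1}$ and $u'=\E\Delta(\xi^*\mid B')$. The choices of $U^*$ that avoid $U_1,\dots,U_{i-1}$ contribute at most $h_i$ to $u_i$. The pairs $(\varphi_j,U_j)$ with $j<i$ are exchangeable. By a union bound and (A), the other choices contribute at most
\[
t\,\E\bigl(\Delta(\xi^*\mid B')\,1_{U^*\cap U_{i-1}\ne\emptyset}\bigr).
\]
The gain $\Delta(\xi^*\mid B')$ does not depend on $U_{i-1}$. Given the data on which it does depend, $U_{i-1}$ is a uniform $R$-subset of a set of size at least $q/2$. So it meets $U^*$ with probability at most $2R^2/q$. Therefore
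\begin{equation}\label{conflict}
u_i\le h_i+u'/4 .
\end{equation}
Adding an independent summand cannot decrease entropy, and $B'+\zeta_i=B_{i-1}$. Hence, using Lemma \ref{onestep} again,
\begin{align*}
u'&\le u_i+\E\Delta(\xi_{i-1}\mid B')\\
&\le u_i+h_{i-1}+\E\Delta(\zeta_i\mid B')\le u_i+h_{i-1}+u'/10 .
\end{align*}
So $u'\le2(u_i+h_{i-1})$, and \eqref{conflict} gives $u_i\le2h_i+h_{i-1}$. We conclude that $\sum_i\ell_i\le\frac3{10}\sum_ih_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let the largest multiplicity be $q-s$, so that $s\ge Ck$, and put $y=(y_1,\dots,y_k)$. Since $\sum_{x\in\F_q}v(x)=0$, subtracting a constant from all entries changes none of the sums. We may therefore assume that $0$ has multiplicity $q-s$.

First suppose that $s\le q^{1/3}$. Let $J$ be the block whose weights are the nonzero entries. For large $C$, Lemma \ref{weil} applies to $J$ even after two labels are deleted. Hence
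\[
\P(Y_J=y)\ge q^{-k}/2,\qquad\P(Y_J=y,\ x_i=x_j)\le2q^{-k-1}\quad(i\ne j).
\]
There are at most $q^{2/3}$ pairs of labels, so $Y_J=y$ has a solution with distinct positions. Place the zeros at the remaining points.

Now suppose that $s>q^{1/3}$. Choose
\[
R=\begin{cases}\lfloor q^{\varepsilon/3}\rfloor&\text{if }s\le q/2,\\2&\text{if }s>q/2,\end{cases}
\qquad t=\Bigl\lceil\frac{2(C_1k+\log q)}{\sigma}\Bigr\rceil .
\]
In the first case $t=O(k+\log q)$, and in the second $t=O(q^{1-\varepsilon}\log^2q)$. In both cases $8tR^2\le q$.

A \emph{packet} is a collection of $R$ entries of the multiset, consisting of $R-1$ equal entries and one \emph{special} entry with a different value. There are $2t$ disjoint packets. If $s\le q/2$, combine nonzero entries with zeros; this is possible because $2tR\le q/2$ and, for large $C$, $2t\le s$. If $s>q/2$, remove pairs of unequal entries for as long as possible. Fewer than $q/2$ entries remain, so we obtain more than $q/4$ pairs.

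Let the $i$th packet have $R-1$ entries $e_i$ and special entry $e_i+d_i$, where $d_i\ne0$. Put $\varphi_i(x)=d_iv(x)$, and choose uniformly random disjoint $R$-sets $U_1,\dots,U_{2t}$. If the packet is placed on $U_i$ with its special entry at $x$, its contribution to the vector of sums is
\[
e_i\sum_{u\in U_i}v(u)+\varphi_i(x).
\]

Apply Lemma \ref{lists} to the first $t$ packets, and separately to the last $t$. By Chernoff's inequality,
\[
\P(|I|<C_1k)\le\exp\bigl(-(C_1k+\log q)/4\bigr)=o(1/L).
\]
Any distribution $\pi$ on $\F_q^k$ satisfies $D(\pi)\le(L+1)\sum_y|\pi(y)-q^{-k}|$, since $u\log u\le(L+1)|u-1|$ for $0\le u\le e^L$. So when $|I|\ge C_1k$, Theorem \ref{iid} shows that $\sum_{i\in I}\varphi_i(x_i)$ has entropy at least $L-(L+1)q^{-2}$. Each of the two sums of elements $\xi(\varphi_i,U_i)$ therefore has expected entropy $L-o(1)$.

These entropies never exceed $L$. Hence we can fix the sets so that both are greater than $L-\log2$. Then each of the sumsets
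\[
S_1=\sum_{i=1}^t\varphi_i(U_i),\qquad S_2=\sum_{i=t+1}^{2t}\varphi_i(U_i)
\]
contains more than half of $\F_q^k$, and so $S_1+S_2=\F_q^k$. Place the entries outside the packets arbitrarily on the points outside the sets $U_i$. As the special entries move within their sets, the vector of sums runs through a translate of $S_1+S_2$. In particular, it takes the value $y$.
\end{proof}

\end{document}
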